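\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem*{defn}{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Monochromatic cycles of prescribed lengths in $2$-coloured graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Nikiforov and Schelp conjectured that every $2$-edge coloured graph of order $n$ and minimum degree greater than $\frac34n$ has a monochromatic cycle of each length in $[4,\lceil\frac n2\rceil]$. Scott and White proved this for sufficiently large $n$, using the Regularity Lemma. We give an elementary proof for all $n\geq1000$, and show that all of these cycles can be found in a single colour. This remains true at minimum degree exactly $\frac34n$, apart from one known family. We then show that, for large $n$, such a graph contains a red $C_a$ or a blue $C_b$ for every pair $a,b\geq4$ for which $K_n$ must do so.
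\end{abstract}

\section{Introduction}
A \emph{$2$-edge colouring} of a graph $G$ splits its edges between two spanning subgraphs, the red graph $R$ and the blue graph $B$. The Ramsey number $r(C_a,C_b)$ is the least $n$ such that every $2$-edge colouring of $K_n$ has $C_a\subseteq R$ or $C_b\subseteq B$. Its value is given by a classical theorem.

\begin{thm}[Rosta \cite{Ro}; Faudree and Schelp \cite{FS}]
\label{Thm: Ramsey}
If $a\geq b\geq4$ and $a\neq4$, then
\[
r(C_a,C_b)=\begin{cases}
2a-1&\text{if $b$ is odd,}\\
a+\frac b2-1&\text{if $a$ and $b$ are even,}\\
\max\{a+\frac b2-1,\,2b-1\}&\text{if $a$ is odd and $b$ is even.}
\end{cases}
\]
\end{thm}

In particular, a $2$-edge coloured $K_n$ with $n\geq6$ has monochromatic cycles of all lengths from $4$ to $\lceil\frac n2\rceil$. Li, Nikiforov and Schelp \cite{LNS} proposed that a minimum degree condition is enough for this.

\begin{conj}[\cite{LNS}]
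\label{Conj: LNS}
If $G$ has order $n\geq4$ and $\delta(G)>\frac34n$, then every $2$-edge colouring of $G$ contains a monochromatic $C_\ell$ for each $\ell\in[4,\lceil\frac n2\rceil]$.
\end{conj}

They obtained the lengths up to $(\frac18-o(1))n$. The degree bound cannot be lowered, since a $4$-partite graph is the union of two bipartite graphs.

\begin{defn}
A $2$-edge colouring of $G$ is \emph{$2$-bipartite} if $G\cong K_{p,p,p,p}$ for some $p$, and both $R$ and $B$ are bipartite.
\end{defn}

In such a colouring each colour contains $K_{p,p}$, but neither has an odd cycle. Scott and White settled Conjecture \ref{Conj: LNS} for large $n$, together with the case of equality; the result was published in \cite{BLSSW}.

\begin{thm}[Scott and White \cite{SW}]
\label{Thm: SW}
Let $G$ have sufficiently large order $n$ and $\delta(G)\geq\frac34n$. Every $2$-edge colouring of $G$ that is not $2$-bipartite contains a monochromatic $C_\ell$ for each $\ell\in[4,\lceil\frac n2\rceil]$.
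\end{thm}

The proof uses the Regularity Lemma, so it needs $n$ to be of tower type. The theorem also allows the colour of $C_\ell$ to depend on $\ell$. Our main result improves it in both respects.

\begin{thm}
\label{Thm: main}
Let $G$ have order $n\geq1000$ and $\delta(G)\geq\frac34n$. In every $2$-edge colouring of $G$ that is not $2$-bipartite, one of $R$ and $B$ contains $C_\ell$ for all $\ell\in[4,\lceil\frac n2\rceil]$.
\end{thm}

Longer monochromatic cycles were studied in \cite{BLSSW,GS,SW}. The strongest result is due to Balogh, Kostochka, Lavrov and Liu \cite{BKLL}. If $n=3t+r$ is large, $r\in\{0,1,2\}$ and $\delta(G)\geq\frac14(3n-1)$, then one colour contains either all cycles of lengths $3,4,\ldots,2t+r$ or all cycles of lengths $4,6,\ldots,2t+2$. The second alternative gives no odd cycles, and neither reaches beyond about $\frac23n$. Off-diagonal questions for bipartite host graphs were considered in \cite{ZP}.

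Theorem \ref{Thm: main} says that there is a red $C_a$ or a blue $C_b$ whenever $a,b\in[4,\lceil\frac n2\rceil]$. For large $n$ we extend this to the whole range of Theorem \ref{Thm: Ramsey}.

\begin{thm}
\label{Thm: pairs}
There is an $n_0$ with the following property. Let $G$ have order $n\geq n_0$ and $\delta(G)\geq\frac34n$, and let $a,b\geq4$ satisfy $r(C_a,C_b)\leq n$. Then every $2$-edge colouring of $G$ has $C_a\subseteq R$ or $C_b\subseteq B$, unless $a$ and $b$ are both odd and the colouring is $2$-bipartite.
\end{thm}

The condition $r(C_a,C_b)\leq n$ is necessary, as $G\subseteq K_n$. So, for lengths at least four, a large graph with $\delta(G)>\frac34n$ forces exactly the same pairs of cycles as the complete graph. We do not prove Conjecture \ref{Conj: LNS} for $n<1000$, and our proof of Theorem \ref{Thm: pairs}, unlike that of Theorem \ref{Thm: main}, does use regularity.

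To prove Theorem \ref{Thm: main}, we grow a cycle in bounded steps while protecting a small subgraph that can correct its length. This is a known route to pancyclicity; see for example \cite{DMS}. The steps come from counting the neighbours of a few vertices of degree above $\frac13n$, as in \cite{BLLTV}. The same threshold appears in the work of Brandt, Faudree and Goddard \cite{BFG} on weakly pancyclic graphs, but here only half of the vertices need reach it. The proof of Theorem \ref{Thm: pairs} follows the stability scheme of \cite{SW} and \cite{BKLL}.

Section \ref{Sec: tools} collects the results that we quote. We find short cycles in Section \ref{Sec: short} and complete the proof of Theorem \ref{Thm: main} in Section \ref{Sec: long}, leaving three lemmas to Section \ref{Sec: lemmas}. Theorem \ref{Thm: pairs} is proved in Section \ref{Sec: pairs}, and Section \ref{Sec: conclusion} contains some open problems.

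\section{Results used in the proof}
\label{Sec: tools}
From now on $G$ is a $2$-edge coloured graph on a set $V$ of $n\geq1000$ vertices, with $\delta(G)\geq\frac34n$. Put
\[
m=\lfloor n/4\rfloor,\qquad h=\lceil n/2\rceil.
\]
Each vertex is non-adjacent to at most $m-1$ other vertices. We have $2m\leq h\leq2m+2$, with $h=2m$ only if $n=4m$. A path $P$ has $|P|$ vertices and length $e(P)$. In a bipartite graph, a length is \emph{admissible} for two vertices if it is even when they lie in the same class and odd otherwise.

\begin{thm}[Chv\'atal \cite{Ch}; Schmeichel and Hakimi \cite{SH}]
\label{Thm: degree}
Let $H$ have order $N\geq3$. Suppose that, for each integer $1\leq j<\frac12N$, fewer than $j$ vertices have degree at most $j$. Then $H$ is hamiltonian, and it is either bipartite or contains $C_\ell$ for all $\ell\in[3,N]$.
\end{thm}

\begin{thm}[Jackson \cite{Ja}]
\label{Thm: Jackson}
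Let $H$ be bipartite with classes $A$ and $Y$, and let every vertex of $A$ have degree at least $D$. If $2\leq|A|\leq D$ and $|Y|\leq2D-2$, then $H$ contains a cycle of length $2|A|$.
\end{thm}

\begin{thm}[Du, Faudree, Lehel and Yoshimoto \cite{DFLY}]
\label{Thm: bipan}
Let $H$ be bipartite with two classes of order $N$, and let $\delta(H)\geq\frac12N+1$. Then any two vertices are joined by a path of each admissible length in $[2,2N-1]$. In particular, $C_{2j}\subseteq H$ for all $j\in[2,N]$.
\end{thm}

The remaining results are needed only in Section \ref{Sec: pairs}.

\begin{thm}[Tutte--Berge \cite{Be}]
\label{Thm: Tutte}
If a largest matching of $H$ has $\nu$ edges, then there is a set $S$ of at most $\nu$ vertices such that $H-S$ has $|H|-2\nu+|S|$ odd components.
\end{thm}

\begin{thm}[Erd\H os and Gallai \cite{EG}]
\label{Thm: EG}
A graph of order $N$ with no path of length $L+1$ has at most $\frac12LN$ edges.
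\end{thm}

We use \L uczak's connected matching method \cite{Lu} in the following standard form.

\begin{lemma}
\label{Lem: regularity}
For every $\eta>0$ there is an $M$ such that the following holds for large $n$. There are disjoint sets $V_1,\ldots,V_k$ of equal order covering all but $\eta n$ vertices, where $1/\eta\leq k\leq M$, and graphs $R^*$ and $B^*$ on $[k]$, possibly sharing edges, with the properties below and their blue analogues.
\begin{enumerate}[(i)]
\item Each vertex of $V_i$ has at most $\eta n$ red neighbours outside the sets $V_j$ with $ij\in E(R^*)$.
\item Suppose that a component of $R^*$ has a matching on at least $(\alpha+\eta)k$ vertices, where $\alpha>0$. Then $R$ has a bipartite subgraph $H$ on at least $\alpha n$ vertices that contains $C_\ell$ for all even $\ell\in[4,\alpha n]$, and in which any two vertices are joined by a path of each admissible length in $[M,\alpha n]$.
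\end{enumerate}
\end{lemma}
\begin{proof}
Apply the degree form of the $2$-coloured Regularity Lemma (see \cite{KS,SW}) with $\epsilon\ll d\ll\eta$. Let $R^*$ and $B^*$ record the regular pairs of density greater than $d$ in each colour. This gives (i).

For (ii), extend the matching to a spanning tree of its component, and fix a tree neighbour $i'$ of each vertex $i$. Discard $\lfloor\epsilon|V_i|\rfloor$ vertices from $V_i$, including all those with fewer than $(d-\epsilon)|V_{i'}|$ neighbours in the red pair $(V_i,V_{i'})$. Let $H$ consist of what remains of the red pairs of the tree.

Given vertices of $H$ in $V_i$ and $V_j$, take a walk of length at most $3k$ in the tree that starts with $ii'$, ends with $j'j$, and in between traverses every matching edge. Choosing typical vertices greedily turns it into a path joining the given vertices. Two typical vertices on opposite sides of a regular pair are joined by paths of all odd lengths from $3$ up to $1-d$ times the order of the pair, avoiding any bounded set (see \cite[Section 3]{NZ}). Substituting such a path for one edge in each matching pair gives all the required paths, and hence the long even cycles. The short even cycles lie in a single pair.
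\end{proof}

\section{Existence of short cycles}
\label{Sec: short}
Call a colour \emph{full} if it contains $C_\ell$ for all $\ell\in[4,h]$. Throughout Sections \ref{Sec: short}--\ref{Sec: lemmas} we assume, for a contradiction, that neither colour is full and that the colouring is not $2$-bipartite. This has the following consequence, which is proved in Section \ref{Sec: lemmas}.

\begin{lemma}
\label{Lem: sparse}
Let $A\subseteq Z\subseteq V$ with $|A|\geq\frac38n$. Suppose that no red edge joins $A$ to $Z\setminus A$, and that at most $\frac1{20}n$ vertices of $A$ have a red neighbour in $A$. Then $|Z|<\frac12n$. The same holds with blue in place of red.
\end{lemma}

In particular, any $h$ vertices span edges of both colours.

Every vertex has degree at least $\frac38n$ in some colour. So we may assume that there is a set $X$ of exactly $h$ vertices, each of red degree at least $\frac38n$. We write $N(x)$ for the red neighbourhood of $x$.

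\begin{defn}
Two vertices of $X$ are \emph{close} if they have at least $40$ common red neighbours.
\end{defn}

For distinct $x,y,z\in X$, inclusion--exclusion gives
\begin{equation}
\label{Eqn: three}
|N(x)\cap N(y)|+|N(x)\cap N(z)|+|N(y)\cap N(z)|\geq\tfrac18n\geq125.
\end{equation}
Hence some two of any three vertices of $X$ are close. We write $x\ast y$ for a red $x$--$y$ path of length two whose middle vertex is not used elsewhere in the construction at hand. If $x$ and $y$ are close and fewer than $40$ vertices have been chosen, then such a path exists.

\begin{defn}
A \emph{switch} $(F,p,q)$ of length $\lambda$ consists of distinct vertices $p,q\in X$ and a set $F$ of at most $12$ other vertices, such that $R$ contains $p$--$q$ paths of lengths $\lambda,\lambda+1,\lambda+2,\lambda+3$ with interiors in $F$. It is \emph{tight} if the last of these paths contains all of $F$.
\end{defn}

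\begin{lemma}
\label{Lem: short}
The graph $R$ contains $C_\ell$ for all $\ell\in[4,27]$, and there is a switch of length at most $6$.
\end{lemma}
\begin{proof}
Suppose first that $X$ spans a red edge $xy$ such that $23$ other vertices of $X$ are close to both $x$ and $y$. Partition these vertices into as few sequences as possible in which consecutive terms are close. By \eqref{Eqn: three} there are at most two sequences, so one of them contains $12$ consecutive terms $z_1,\ldots,z_{12}$. The cycles
\[
x\ast z_1\ast\cdots\ast z_j\ast x\qquad\text{and}\qquad x\ast z_1\ast\cdots\ast z_j\ast yx
\]
have lengths $2j+2$ and $2j+3$, which covers $[4,27]$. The paths $x\ast z_2$, $xy\ast z_2$, $x\ast z_1\ast z_2$ and $xy\ast z_1\ast z_2$ form a switch of length $2$ with $|F|=7$.

Assume from now on that there is no such edge. Call a set of at least $25$ pairwise close vertices a \emph{bunch}. By our assumption, a bunch spans no red edge. An \emph{ear} of a bunch is a red path of length $3$ or $5$ with both ends in the bunch.

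Suppose that a bunch $K$ has an ear of length $e$ with ends $p$ and $r$. Using further vertices of $K$, we obtain red cycles of all even lengths in $[4,26]$ and all odd lengths in $[e+2,27]$. Now choose $q,z,z'\in K$ off the ear. We can go from $p$ to $r$ along the ear or along $p\ast z\ast r$, and then on to $q$ along $r\ast q$ or $r\ast z'\ast q$. The possible lengths are $6$, $8$, $e+2$ and $e+4$, and at most $12$ interior vertices are involved. So we have a switch of length at most $6$. We may therefore assume that no bunch has an ear of length $3$, and it remains to find a red $C_5$ and an ear of length $5$.

For $x\in X$, let $T(x)$ be the set of vertices of $N(x)$ with a red neighbour in $N(x)$, and call $x$ \emph{clean} if $|T(x)|\leq\frac1{20}n$. Let $x$ and $x'$ be distinct vertices of a bunch. If $xba$ is a red triangle and $a\in N(x')$, then $xbax'$ is an ear of length $3$. So $T(x)$ and $T(x')$ are disjoint, and all but at most $19$ vertices of a bunch are clean.

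Let $N^*(x)$ be the set of vertices outside $N(x)$ with a red neighbour in $N(x)$. Lemma \ref{Lem: sparse}, with $A=N(x)$ and $Z=V\setminus N^*(x)$, shows that
\begin{equation}
\label{Eqn: second}
|N^*(x)|>\tfrac12n\qquad\text{whenever $x$ is clean.}
\end{equation}
If $x$ is a clean vertex of a bunch $K$, then no red edge joins $K$ to $N^*(x)\setminus K$, since such an edge would complete an ear of length $3$. Applying Lemma \ref{Lem: sparse} with $A=K$ and $Z=K\cup N^*(x)$, we see that every bunch has fewer than $\frac38n$ vertices.

The set $X$ spans a red edge $x_0y_0$. Among the other vertices of $X$, let $K_1$ consist of those not close to $x_0$, and $K_2$ of those close to $x_0$ but not to $y_0$. The vertices of each $K_i$ are pairwise close, and at most $24$ vertices of $X$ lie in neither set. Thus $|K_i|>\frac18n-24$, and both sets are bunches. Together they contain at least $\frac12n-62\geq\frac38n$ clean vertices. Hence some clean vertex of $K_1$ is not close to some clean vertex of $K_2$.

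These two vertices send at least $\frac34n-(n-h)-39\geq\frac14n-39$ red edges to $X$. By symmetry we may assume that the one in $K_1$, say $x$, has at least $\frac18n-20$ red neighbours in $X$. None of these lies in $K_1$, and
\[
\tfrac18n-20>24+19+\tfrac1{20}n.
\]
So $x$ has a clean red neighbour $y\in K_2\setminus T(x)$. Note that $N(x)\cap N(y)=\emptyset$.

By \eqref{Eqn: second} there is a vertex $z\in N^*(x)\cap N^*(y)$, with red neighbours $a\in N(x)$ and $b\in N(y)$. Since $N(x)$ and $N(y)$ are disjoint and $z$ lies in neither, $xazby$ is a red $C_5$.

Finally, let $x'\neq x$ be a clean vertex of $K_1$. Then $N(x')\cap N(y)=\emptyset$, as a common neighbour $a$ would give the ear $x'ayx$. Choose $z\in N^*(x')\cap N^*(y)$, with red neighbours $a\in N(x')$ and $b\in N(y)$. Then $x'azby$ is a path. We have $a\neq x$ because $K_1$ spans no red edge, $z\neq x$ because $x\in N(y)$, and $b\neq x$ because $x'azx$ is not an ear. Thus $x'azbyx$ is an ear of length $5$.
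\end{proof}

\section{Existence of long cycles}
\label{Sec: long}
We need two more lemmas, both proved in Section \ref{Sec: lemmas}. The first supplies short connections.

\begin{lemma}
\label{Lem: connect}
Let $u,v\in X$ and $w\notin\{u,v\}$. Then $R-w$ contains a $u$--$v$ path of length at most $6$.
\end{lemma}

The second turns one short cycle through a switch into cycles of all greater lengths. Given a switch $(F,p,q)$, a \emph{route} is a red path from $p$ to $q$ that avoids $F$.

\begin{lemma}
\label{Lem: extend}
Let $(F,p,q)$ be a switch of length $\lambda$. Let $P_0$ be a route such that every vertex of $X$ outside $F\cup V(P_0)$ is close to two vertices of $X\cap V(P_0-q)$. Suppose that either the switch is tight, or at least $\frac15n$ vertices of $X$ each have at least $84$ red neighbours outside $X$. Then $C_\ell\subseteq R$ for all $\ell\in[e(P_0)+\lambda,h]$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Thm: main}]
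We show that $R$ is full, which is the desired contradiction. Call a non-empty set $K\subseteq X$ a \emph{core} if $\delta(R[K])\geq80$ and any two vertices of $K$ have at least $80$ common red neighbours.

\medskip\noindent\emph{Case 1: there is a core $K$.}
By joining vertices of $K$ through common neighbours, and using one edge of $R[K]$ when the length is odd, we obtain red cycles of all lengths in $[3,80]$.

Fix distinct $z_1,z_2,z_3\in K$, and let $X'$ be the set of vertices of $X\setminus K$ that are close to at most one of them. For any two vertices of $X'$, some $z_i$ is close to neither. So, by \eqref{Eqn: three}, they have at least $47$ common red neighbours.

Suppose that $X'\neq\emptyset$, and choose $v_1,v_2\in X'$, distinct if possible. By Lemma \ref{Lem: connect} there is a red $z_1$--$v_1$ path of length at most $6$. For each vertex $w$ of this path, other than $v_1$ if $v_1=v_2$, the same lemma gives a red path of length at most $6$ from $\{z_1,z_2\}$ to $\{v_1,v_2\}$ that avoids $w$. The union $J$ of all these paths has at most $4+8\cdot5=44$ vertices. By Menger's Theorem, $J$ contains two paths from $\{z_1,z_2\}$ to $\{v_1,v_2\}$ which are disjoint, or which meet only in $v_1$ if $v_1=v_2$. If $v_1\neq v_2$, join them by $v_1\ast v_2$. We obtain a red $z_1$--$z_2$ path on at most $45$ vertices that contains $v_1$ and $v_2$. If $X'=\emptyset$, take $z_1\ast z_2$ instead.

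Continue this path by $\ast\,z_3$ if it does not yet contain $z_3$, and then by $\ast\,q$ for a new vertex $q\in K$. Call the result $P_0$, so that $e(P_0)\leq48$. Each vertex of $X$ off $P_0$ is close to two of $z_1,z_2,z_3$, or to both $v_1$ and $v_2$.

Choose a path $qabc$ in $R[K]$ meeting $P_0$ only in $q$, and follow it by $c\ast z_1$. Each of the edges $qa$, $ab$ and $bc$ can be replaced by a path of length two through a new vertex of its own. This gives a tight switch $(F,z_1,q)$ of length $5$, with $|F|=7$, for which $P_0$ is a route. Only $56$ vertices are used in all, so these choices are possible. Lemma \ref{Lem: extend} now gives all lengths in $[53,h]$.

\medskip\noindent\emph{Case 2: there is no core.}
Let $K$ be the set of vertices of $X$ with at least $\frac12h+40$ red neighbours in $X$. Any two of them have at least $80$ common red neighbours. As $K$ is not a core, $|X\setminus K|>\frac12h-40\geq\frac15n$. Each vertex of $X\setminus K$ has more than $\frac38n-\frac12h-40>84$ red neighbours outside $X$. So Lemma \ref{Lem: extend} can be used with any switch.

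\begin{claim}
\label{Claim: links}
If $|S|\leq40$, then any $u,v\in X\setminus S$ are joined in $R-S$ by a path of length at most $6$.
\end{claim}
\begin{proof}
Suppose not. Let $K_u$ and $K_v$ be the sets of vertices of $X\setminus S$ within distance two of $u$ and $v$, respectively, in $R-S$. If $x\in K_u$ and $y\in K_v$, then $xy$ is not a red edge and $N(x)\cap N(y)\subseteq S$.

If $x,x',y\in X$ and both $N(x)$ and $N(x')$ meet $N(y)$ only within $S$, then $|N(x)\cup N(x')|\leq\frac58n+40$, and so
\[
|N(x)\cap N(x')|\geq\tfrac18n-40\geq85.
\]
Taking $x'=u$ and $y=v$ shows that every vertex of $X\setminus S$ outside $K_v$ is in $K_u$. It also follows that any two vertices of $K_u$, or of $K_v$, have at least $85$ common red neighbours. Finally, for $x\in K_u$ and $y\in K_v$,
\[
|N(x)\cap K_u|+|N(y)\cap K_v|\geq\tfrac34n-(n-h)-2|S|\geq170.
\]
Hence $K_u$ or $K_v$ is a core, a contradiction.
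\end{proof}

Let $(F,p,q)$ be the switch from Lemma \ref{Lem: short}, and put $X_0=X\setminus(F\cup\{p,q\})$. Suppose that $X_0$ contains two disjoint pairs that are not close. Every other vertex of $X$ is then close to a member of each pair. The same is true of each of the four vertices and the opposite pair, so we can label the pairs $\{u_1,v_1\}$ and $\{u_2,v_2\}$ with $u_1$ close to $u_2$ and $v_1$ close to $v_2$. If there are no two such pairs then, by \eqref{Eqn: three}, some vertex $v_1\in X_0$ lies in every pair from $X_0$ that is not close. In this case put $v_2=v_1$, and let $u_1,u_2$ be any two other vertices of $X_0$.

In both cases, each remaining vertex of $X_0$ is close to two of the chosen vertices. Take $u_1\ast u_2$, and $v_1\ast v_2$ if $v_1\neq v_2$. Use Claim \ref{Claim: links} three times to join $p$ to $u_1$, $u_2$ to $v_1$, and $v_2$ to $q$, each time avoiding all other vertices used so far. This gives a route $P_0$ with $e(P_0)\leq22$, and at most $35$ vertices are used in all. Lemma \ref{Lem: extend} gives the lengths in $[28,h]$, and Lemma \ref{Lem: short} gives the rest.
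\end{proof}

\section{Proof of Lemmas}
\label{Sec: lemmas}
We prove Lemmas \ref{Lem: sparse}, \ref{Lem: connect} and \ref{Lem: extend} in turn. The first claim is essentially in \cite{SW}.

\begin{claim}
\label{Claim: bipartite}
Neither $R$ nor $B$ is bipartite.
\end{claim}
\begin{proof}
Suppose that $R$ is bipartite, and let $S$ be a class with $|S|\geq\frac12n$. Then $\delta(B[S])\geq|S|-m\geq\frac12|S|$. As $B$ is not full, Theorem \ref{Thm: degree} shows that $B[S]$ is bipartite. This forces $|S|=2m=\frac12n$ and $B[S]\cong K_{m,m}$. The same then applies to the other class, and so $G\cong K_{m,m,m,m}$.

The colouring is not $2$-bipartite, so some part of one blue $K_{m,m}$ sends blue edges to both parts of the other. The parts of the second copy are thus joined by a blue path of length $2$ or $4$ through the first. Hence $B$ is full, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem: sparse}]
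If the lemma fails, then it fails for a pair $(A,Z)$ with $|Z|=h$. Call such a pair an \emph{obstruction} for the colour concerned, and let $I$ be the set of vertices of $Z$ with no neighbour of that colour in $Z$. Choose an obstruction, in either colour, with $|I|$ as large as possible. We may assume that it is red, since this proof does not use $X$. Note that $|I|\geq\frac{13}{40}n$.

In $B[Z]$, the vertices of $I$ have degree at least $h-m\geq\frac12h$, those of $A\setminus I$ at least $h-m-\frac1{20}n\geq\frac15n$, and those of $Z\setminus A$ at least $|A|-m+1\geq\frac18n+1$. Also $|Z\setminus A|<\frac18n+1$ and $|Z\setminus I|<\frac15n$. So Theorem \ref{Thm: degree} applies. As $B$ is not full, $B[Z]$ is bipartite, with classes $U_1$ and $U_2$ of order $\frac12h$.

The degrees in $I$ now force $n=4m$ and $h=2m$. A vertex of $I_i=I\cap U_i$ has no neighbour in $U_i$, and is therefore adjacent in $G$ to every vertex outside $U_i$. We have $|I|\geq1.3m$ and $|I_i|\geq0.3m$.

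Theorem \ref{Thm: bipan} applies to $B[Z]$. Put $Q=V\setminus Z$. Since $B$ is not full, no vertex of $Q$ has blue neighbours in both $U_1$ and $U_2$, and no blue path of length $3$ has its interior in $Q$ and both ends in the same $U_i$. For $i=1,2$, let $Q_i$ be the set of vertices of $Q$ with at least two blue neighbours in $U_{3-i}$. Let $Q_0$ be the rest of $Q$, and put $Y_i=Q_i\cup Q_0$. Then $U_i\cup Q_i$ spans no blue edge. It has at most $2m$ vertices, as otherwise Theorem \ref{Thm: degree} would make $R$ full. Hence $|Q_i|\leq m$ and $|Y_i|\geq m$. Each vertex of $Y_i$ is joined in red to all but at most one vertex of $I_i$.

By Claim \ref{Claim: bipartite}, $Q_0\neq\emptyset$. Also, $Q$ spans a red edge: otherwise $(Q,Q)$ is an obstruction, so $I=Z$ by maximality, and $R$ is bipartite. We finish by showing that $R$ is full.

Suppose first that $|Q_0|\geq2$ and that $Q$ spans a red edge $qq'$ with $\{q,q'\}\neq Q_0$. Consider a sequence of distinct vertices of $Q$ in which each consecutive pair is assigned to a set $Y_i$ containing it. If at most $|I_i|-2$ pairs are assigned to $Y_i$ for each $i$, then we can greedily insert vertices of $I$ to make a red path. The same holds for cyclic sequences. Note that $|I_1|+|I_2|-4\geq m$.

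For each $j\in[2,m]$ there is such a cyclic sequence with $j$ pairs, which passes between $Y_1$ and $Y_2$ at two vertices of $Q_0$. This gives a red $C_{2j}$. For each $j\in[2,m-1]$ there is also such a sequence from $q$ to $q'$ with $j$ pairs. Indeed, if $q$ and $q'$ lie in the same $Q_i$ with $i\in\{1,2\}$, we stay in $Y_i$ when $j=2$ and change sets at two vertices of $Q_0$ when $j\geq3$. Otherwise we change sets once, at a vertex of $Q_0\setminus\{q,q'\}$. Adding the edge $qq'$ gives a red $C_{2j+1}$. So $R$ is full.

Two cases remain. If $|Q_0|=1$, then some $U_i\cup Q_i$ has order $2m$ and gives a blue obstruction. If $|Q_0|=2$ and $Q_0$ is the only red edge in $Q$, then $(Q,Q)$ is a red obstruction. In either case $|I|\geq2m-2$ by maximality. So each vertex of $U_i$ has at most one non-neighbour outside $U_i$, and the red graph between $U_i$ and any $m$ vertices of $Y_i$ has minimum degree at least $m-3$. Theorem \ref{Thm: bipan} applies to it and gives the even cycles.

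Let $qq'$ be a red edge in $Q$. If it lies within some $Y_i$, it gives the odd cycles. Otherwise we may assume that $q\in Q_1$ and $q'\in Q_2$. Choose $q_0\in Q_0$ and a common red neighbour $u\in I_2$ of $q'$ and $q_0$. The path $qq'uq_0$ has its ends in $Y_1$ and its interior outside $U_1\cup Y_1$, so it gives the odd cycles. Again $R$ is full.
\end{proof}

For Lemma \ref{Lem: connect} we need a version of Theorem \ref{Thm: Jackson} with prescribed ends. The proof uses the same kind of count as Jackson's theorem.

\begin{claim}
\label{Claim: step}
Let $H$ be bipartite with classes $A$ and $Y$, and let every vertex of $A$ have degree at least $D$. Let $P$ be a path of $H$ that ends in $A$ and has at least two vertices in $A$ and exactly $j$ in $Y$. Let $x\in A\setminus V(P)$. Suppose that either
\begin{enumerate}[(i)]
\item $|Y|\leq2D-2$ and $j\leq D-1$, or
\item $|Y|\leq2D-1$, $j\leq D-2$ and $x$ has at least two neighbours on $P$.
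\end{enumerate}
Then $H$ has a path with the same ends as $P$ and length $e(P)+2$.
\end{claim}
\begin{proof}
Suppose that $x$ has no neighbour on $P$, so that (i) holds. Any two vertices of $A$ have two common neighbours. So we can replace a subpath $uyv$ of $P$, where $u,v\in A$, by a path $uwxw'v$.

Otherwise, let $y_1,\ldots,y_t$ be the neighbours of $x$ in order along $P$, and let $u_i$ be the successor of $y_i$. If $x$ and $u_i$ have a common neighbour $w$ off $P$, replace $y_iu_i$ by $y_ixwu_i$. If $u_i$ and $u_{i'}$ have a common neighbour $w$ off $P$, where $i<i'$, follow $P$ to $y_i$, pass through $x$ to $y_{i'}$, return along $P$ to $u_i$, pass through $w$ to $u_{i'}$, and continue along $P$. If neither happens, then $|Y|-j\geq(D-t)+t(D-j)$, that is,
\[
|Y|\geq2D-1+(t-1)(D-j-1).
\]
This contradicts both (i) and (ii).
\end{proof}

Let $A$ and $Y$ be disjoint sets with no red edges between them, where $|A|\geq m+1$ and $|Y|\geq2m$. Each vertex of $A$ has at least $D=|Y|-m+1\geq m+1$ blue neighbours in $Y$, and $|Y|\leq2D-2$. So any two vertices of $A$ have two common blue neighbours in $Y$. Also, each vertex of $Y$ has two blue neighbours in $A$. By Theorem \ref{Thm: Jackson}, and by repeated use of Claim \ref{Claim: step}(i), the graph $B[A,Y]$ therefore contains:
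\begin{enumerate}[(a)]
\item a cycle of length $2j$, for each $j\in[2,m+1]$;
\item a $u$--$u'$ path of length $2j$, for all distinct $u,u'\in A$ and $j\in[1,m]$;
\item a $y$--$u$ path of length $2j-1$, for all $y\in Y$, $u\in A$ and $j\in[2,m]$.
\end{enumerate}

\begin{claim}
\label{Claim: hole}
If $A$ and $Z$ are disjoint, $|A|\geq m+1$ and $|Z|>\frac12n$, then a red edge joins $A$ to $Z$.
\end{claim}
\begin{proof}
Suppose not. By Lemma \ref{Lem: sparse}, $Z$ spans a blue edge $zz'$. Let $u\in A$ be a blue neighbour of $z$, and put $Y=Z\setminus\{z\}$. By (a), and by (c) applied to $z'$ and $u$, the colour $B$ is full.
\end{proof}

\begin{claim}
\label{Claim: cut}
There is no partition $V=\{v\}\cup W_1\cup W_2$ with $|W_1|,|W_2|\geq m+1$ and no red edges between $W_1$ and $W_2$.
\end{claim}
\begin{proof}
Suppose that there is one. By Claim \ref{Claim: hole} we may assume that $|W_1|=h-1$ and $|W_2|=\lfloor\frac n2\rfloor$. Take $A=W_1$ and $Y=W_2$. By (a), $B$ has all the even cycles needed to be full, so it must lack an odd one.

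By (b), $W_1$ spans no blue edge. So $v$ has a blue neighbour in $W_1$, by Lemma \ref{Lem: sparse}. By (c), $v$ has no blue neighbour in $W_2$. So $W_2$ spans a blue edge $zz'$, by Lemma \ref{Lem: sparse} again. If $|W_1|\geq2m$, then (b) with $A=W_2$ and $Y=W_1$ makes $B$ full. Hence $n=4m$, $|W_1|=2m-1$ and $|W_2|=2m$.

It is enough to find $z$--$z'$ paths of length $2j$ in $B[W_1,W_2]$ for all $j\in[2,m-1]$. In this graph the vertices of $W_1$ have degree at least $m+1$, and those of $W_2$ have degree at least $m$. So any two vertices of $W_2$ have a common neighbour. Given $w\in W_2$, any $m$ of its neighbours send at least $m^2>6m$ edges to $W_2\setminus\{w\}$. So at least three other vertices of $W_2$ each have three common neighbours with $w$. Choose such vertices $y$ for $z$ and $y'$ for $z'$, with $z,y,y',z'$ distinct. The sequences $z,y,z'$ and $z,y,y',z'$ give the paths for $j=2$ and $j=3$.

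Now let $P$ be such a path of length $2j$, where $3\leq j\leq m-2$. Its $j$ vertices in $W_1$ send at least $j(m-j)>2m-j-1$ edges to the $2m-j-1$ vertices of $W_2$ off $P$. One of the latter has two neighbours on $P$. Claim \ref{Claim: step}(ii), with $A=W_2$ and $D=m$, then gives a path of length $2j+2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem: connect}]
We work in $R-w$. The ball of radius one about $u$ has at least $m+1$ vertices, and sends no red edge out of the ball of radius two. By Claim \ref{Claim: hole}, the latter has at least $\frac12n-1$ vertices. The same holds for $v$. By Claim \ref{Claim: cut}, $u$ and $v$ lie in the same component. If their distance were at least $7$, then the two balls of radius three would be disjoint, with at least $\frac12n$ vertices each. This is impossible, as $R-w$ has $n-1$ vertices.
\end{proof}

We turn to Lemma \ref{Lem: extend}. Fix a switch $(F,p,q)$, and orient each route from $p$ to $q$.

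\begin{claim}
\label{Claim: insert}
Let $P$ be a route with $|P|<h$, and let $x\notin V(P)\cup F$.
\begin{enumerate}[(i)]
\item If $x$ has five red neighbours on $P-q$, then some route of length at most $e(P)+2$ contains $x$ and $X\cap V(P)$. If the successors of these neighbours lie in $X$, it can be chosen to contain all of $V(P)$.
\item If $x\in X$ is close to two vertices of $X\cap V(P-q)$, then some route of length at most $e(P)+4$ contains $x$ and $X\cap V(P)$.
\end{enumerate}
\end{claim}
\begin{proof}
For $y\in V(P-q)$, let $u(y)$ be the first vertex of $X$ after $y$ on $P$. Let $y$ and $y'$ be vertices of $P-q$ such that $u=u(y)$ is equal to $y'$ or precedes it, and put $u'=u(y')$. Let $J$ be a red $y$--$y'$ path through $x$ with interior outside $V(P)\cup F$. Close $P$ into a cycle by an artificial edge $qp$. Let $P^*$ be the path that follows this cycle forwards from $u$ to $y'$, follows $J$ to $y$, and then follows the cycle backwards to $u'$. It contains $x$, the artificial edge, and every vertex of $P$ except those strictly between $y$ and $u$ or between $y'$ and $u'$.

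Suppose that no route consists of $V(P^*)$ and at most one further vertex. Then $u$ and $u'$ have no common red neighbour outside $V(P^*)\cup F$. Also, if $\alpha\beta$ is an edge of $P^*$ other than the artificial one, with $\alpha$ nearer to $u$, then $u\beta$ and $u'\alpha$ are not both red edges. Indeed, either event would give a cycle through the artificial edge, and deleting that edge would leave such a route. Summing over the edges of $P^*$, we obtain
\begin{equation}
\label{Eqn: Ore}
|N(u)\cap V(P^*)|+|N(u')\cap V(P^*)|\leq|P^*|.
\end{equation}

For (i), let the five neighbours be $y_1,\ldots,y_5$ in order, and put $u_i=u(y_i)$. If some $y_{i+1}$ equals or precedes $u_i$, replace the segment from $y_i$ to $y_{i+1}$ by $y_ixy_{i+1}$. Otherwise the $u_i$ are distinct, and we apply the above to each path $J=y_ixy_j$. If no suitable route results, then the sets $N(u_i)$ are pairwise disjoint outside $V(P)\cup F\cup\{x\}$. By \eqref{Eqn: Ore}, any two of them also have at most $|P|+1$ elements in total within $V(P)\cup\{x\}$. Hence
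\[
\tfrac{15}8n\leq\sum_{i=1}^5|N(u_i)|\leq n+\tfrac32(|P|+1)+4|F|\leq\tfrac74n+49,
\]
which is false.

For (ii), we may assume by (i) that $x$ has at most five red neighbours on $P$. Let $y$ and $y'$ be the two vertices close to $x$, in order. Choose distinct vertices $w\in N(x)\cap N(y)$ and $w'\in N(x)\cap N(y')$ outside $V(P)\cup F$. Let $W$ be the set of all other red neighbours of $x$ outside $V(P)\cup F$, so that $|W|\geq\frac38n-19$.

If $u=u(y)$ has a red neighbour $w''\in W$, replace the segment from $y$ to $u$ by $ywxw''u$. We argue similarly if $u'=u(y')$ has one. Otherwise take $J=ywxw'y'$, so that $|P^*|\leq|P|+3$. If no suitable route results, then \eqref{Eqn: Ore} gives
\[
\tfrac34n\leq|N(u)|+|N(u')|\leq n+|F|-|W|\leq\tfrac58n+31,
\]
which is again false.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem: extend}]
Among the routes of length at most $\ell-\lambda$ that contain $X\cap V(P_0)$, choose $P$ with as many vertices of $X$ as possible and, subject to this, as long as possible. If $e(P)\geq\ell-\lambda-3$, then the switch completes $P$ to a red $C_\ell$. So suppose that $e(P)+4\leq\ell-\lambda$. Then $|P|<h$, and Claim \ref{Claim: insert}(ii) shows that $P$ contains $X\setminus F$.

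If the switch is tight, then $e(P)+\lambda+3=|P|+|F|\geq h\geq\ell$, a contradiction. Otherwise we use the vertices of $X$ with at least $84$ red neighbours outside $X$. At most $11$ vertices of $P$ lie outside $X$. So at least $\frac15n-24$ of these special vertices lie on $P-q$ and have a successor in $X$. Each has at least $61$ red neighbours outside $X\cup F\cup V(P)$. Since $61(\frac15n-24)>4(n-h)$, some vertex outside $X\cup F\cup V(P)$ is joined in red to five of them. Claim \ref{Claim: insert}(i) now contradicts the choice of $P$.
\end{proof}

\section{Cycles of two different lengths}
\label{Sec: pairs}
In this section we prove Theorem \ref{Thm: pairs}. The main extremal case is handled by the following lemma, which extends an argument from \cite{BKLL}.

\begin{lemma}
\label{Lem: extremal}
Let $0<\gamma\leq\frac1{100}$, let $n$ be large, and let $2\leq s\leq0.34n$. Suppose that $L\subseteq V$ satisfies $|L|\geq n-s-\gamma n$ and $\delta(R[L])\geq\frac12|L|+\gamma n$. Then either $C_{2s}\subseteq B$, or $C_\ell\subseteq R$ for all $\ell\in[3,n-s+1]$.
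\end{lemma}
\begin{proof}
Let $T$ be the set of vertices outside $L$ with at most $\gamma n+1$ red neighbours in $L$. Each has at least $|L|-m-\gamma n$ blue neighbours in $L$. As $|L|\geq0.65n$, this is at least $\max\{s,\frac12|L|+1\}$. So if $|T|\geq s$, Theorem \ref{Thm: Jackson} gives a blue $C_{2s}$.

Otherwise there is a set $L'$ of order $\max\{|L|,n-s+1\}$ with $L\subseteq L'\subseteq V\setminus T$. In $R[L']$ the vertices of $L$ have degree greater than $\frac12|L'|$. There are at most $\gamma n+1$ other vertices, each of degree greater than $\gamma n+1$. So Theorem \ref{Thm: degree} applies, and the degrees in $L$ rule out the bipartite alternative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: pairs}]
By symmetry, let $a\geq b$. If $a\leq h$, then we are done by Theorem \ref{Thm: main}, since both colours of a $2$-bipartite colouring contain $K_{m,m}$. So let $a>h$, and suppose that there is no red $C_a$ and no blue $C_b$. By Theorem \ref{Thm: Ramsey}, $b=2s$ is even and $a\leq n-s+1$. If $a$ is odd, then also $b\leq h$, and so Theorem \ref{Thm: main} shows that
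\begin{equation}
\label{Eqn: full}
\text{$R$ is full whenever $a$ is odd.}
\end{equation}

If the theorem is false, there is a sequence of such counterexamples with $n\to\infty$ and $s/n\to\sigma\in[0,\frac13]$. We pass to subsequences freely. Apply Lemma \ref{Lem: regularity} with $\eta\to0$ so slowly that $M=o(n)$. Then $R^*\cup B^*$ has minimum degree at least $(\frac34-o(1))k$.

\begin{claim}
\label{Claim: matchings}
A matching in a component of $B^*$ covers at most $(2\sigma+o(1))k$ vertices, and a matching in a component of $R^*$ covers at most $(1-\sigma+o(1))k$ vertices.
\end{claim}
\begin{proof}
Lemma \ref{Lem: regularity}(ii) gives the first statement, and also the second if $a$ is even. Suppose that $a$ is odd and the second statement fails. We obtain a red bipartite graph $H$ as in that lemma, with $\alpha n\geq\max\{a,\frac23n\}$. By \eqref{Eqn: full} there is a red odd cycle of length at least $h-1$, and it has at least two vertices in $H$.

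Cut this cycle at its vertices in $H$. One of the resulting paths has a length that is not admissible for its ends. It has at most $\frac13n$ interior vertices, so its length is less than $a-M$. A path in $H$ completes it to a red $C_a$.
\end{proof}

If $\sigma=0$, then $B^*$ has $o(k^2)$ edges by Theorem \ref{Thm: EG}, and so $B$ has $o(n^2)$ edges. Deleting $o(n)$ vertices leaves a set $L$ with $\delta(R[L])\geq(\frac34-o(1))n$, contrary to Lemma \ref{Lem: extremal}. So $\sigma>0$.

A \emph{splitting} is a partition of $[k]$ into non-empty sets $I_1,\ldots,I_4$ with no edges of $R^*$ between $I_1\cup I_2$ and $I_3\cup I_4$, and no edges of $B^*$ between $I_1\cup I_3$ and $I_2\cup I_4$.

\medskip\noindent\emph{Case 1: there is no splitting.}
In the estimates for subsets of $[k]$ below, we omit terms that are $o(k)$. For a component $\Gamma_R$ of $R^*$, let $S_R$ be the set given by Theorem \ref{Thm: Tutte}. Let $T_R$ be the union of the components of $\Gamma_R-S_R$ of order at most $\sqrt k$. Put $O_R=[k]\setminus V(\Gamma_R)$ and $D_R=T_R\cup O_R$. No red edge joins $D_R$ to a vertex outside $D_R\cup S_R$. Make the same definitions for a component $\Gamma_B$ of $B^*$. By Claim \ref{Claim: matchings},
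\begin{equation}
\label{Eqn: Tutte}
\begin{aligned}
|S_R|&\leq\tfrac12(1-\sigma)k,&\qquad|D_R|&\geq|S_R|+\sigma k,\\
|S_B|&\leq\sigma k,&|D_B|&\geq|S_B|+(1-2\sigma)k.
\end{aligned}
\end{equation}

We claim that the components can be chosen so that $D_R\cap D_B=\emptyset$. We always have $T_R\cap T_B=\emptyset$, because $|S_R|+|S_B|\leq\frac23k$.

Suppose that $R^*$ is connected, so that $D_R=T_R$. There are at least $\frac12(1+\sigma)k$ vertices outside $S_R$, and each vertex of $T_R$ is joined in blue to all but $\frac14k$ of them. So $T_R$ lies in one blue component, which we take as $\Gamma_B$. If $B^*$ is connected, we argue in the same way with the colours exchanged.

Now suppose that both are disconnected. Take a bipartition of $[k]$ crossed by no red edge, and one crossed by no blue edge. As there is no splitting, some part of the first is disjoint from some part of the second. No edge joins these two parts, so each has order at most $\frac14k$. This holds however the components are grouped. It follows that each colour has a component missing at most $\frac14k$ vertices, and that these components satisfy $O_R\cap O_B=\emptyset$. A vertex of $T_R\cap O_B$ would have degree at most $\frac12(1-\sigma)k+\frac14k$, and a vertex of $T_B\cap O_R$ at most $\frac13k+\frac14k$. Both are too small, and the claim follows.

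A vertex of $D_B\setminus S_R$ has no red neighbour in $D_R$, and its blue neighbours in $D_R$ lie in $S_B$. So if $D_B\not\subseteq S_R$, then
\[
|S_B|\geq|D_R|-\tfrac14k\geq|S_R|+(\sigma-\tfrac14)k.
\]
Similarly, if $D_R\not\subseteq S_B$, then $|S_R|\geq|S_B|+(\frac34-2\sigma)k$. These inequalities cannot both hold, as $\sigma\leq\frac13$.

Suppose that $D_R\subseteq S_B$. By \eqref{Eqn: Tutte}, $S_R$ has order $o(k)$, while $|D_R|=\sigma k$ and $|D_B|=(1-\sigma)k$. Let $L$ be the union of the sets $V_i$ with $i\in D_B\setminus S_R$, so that $|L|=n-s+o(n)$. Take $v\in V_i\subseteq L$.

If $i\in T_B$, then $v$ has $o(n)$ blue neighbours in $L$. So its red degree in $L$ is at least $|L|-\frac14n-o(n)\geq\frac12|L|+\frac1{12}n-o(n)$. Suppose instead that $i\in O_B$. No edge joins $O_B\setminus S_R$ to $D_R$, so $|O_B|\leq\frac14k$. Hence $v$ has at least $\frac12n-o(n)$ red neighbours, and all but $o(n)$ of them lie in $L$. So its red degree in $L$ is at least $\frac12|L|+\frac12\sigma n-o(n)$. This contradicts Lemma \ref{Lem: extremal}.

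Suppose finally that $D_B\subseteq S_R$. Then \eqref{Eqn: Tutte} gives $\sigma=\frac13$, and so $b>h$ and $a=2s'$ is even. We have $s'/n\to\frac13$, and $b\leq n-s'+1$ because $s\leq s'$. The estimates \eqref{Eqn: Tutte} are now symmetric in the colours. So the previous argument applies with the colours exchanged and $s'$ in place of $s$.

\medskip\noindent\emph{Case 2: there is a splitting.}
No edge joins $I_j$ to $I_{5-j}$, so each $I_j$ has order $(\frac14+o(1))k$. Let $U_j$ be the union of the sets $V_i$ with $i\in I_j$. A vertex of $U_j$ has $o(n)$ neighbours in $U_{5-j}$, and so is adjacent to all but $o(n)$ vertices outside $U_{5-j}$. Thus, in each of the graphs
\[
R[U_1,U_2],\quad R[U_3,U_4],\quad B[U_1,U_3],\quad B[U_2,U_4],
\]
every vertex misses only $o(n)$ vertices of the other class. Call these graphs \emph{pieces}.

By Theorem \ref{Thm: bipan}, any two vertices of a piece are joined by paths of all admissible lengths from $2$ to $(\frac12-o(1))n$, even after boundedly many other vertices are deleted. In particular $b\geq(\frac12-o(1))n$, so $a$ and $b$ lie in the interval $\mathcal I=[0.49n,0.76n]$. We also have the following fact.
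\begin{itemize}
\item[$(\dagger)$] Suppose that the two pieces of a colour are joined by two disjoint paths of that colour, which have $o(n)$ vertices, only boundedly many of them in the pieces. Then these paths extend to cycles of all lengths in $\mathcal I$ of one parity.
\end{itemize}

Some colour, which we call the first, has three disjoint edges inside $U_1$. Exchanging $U_2$ and $U_3$ if necessary, assume that its pieces lie on $U_1\cup U_3$ and $U_2\cup U_4$. Suppose that these pieces are joined by two disjoint paths of the first colour. Minimal such paths satisfy $(\dagger)$ and avoid one of the three edges. Extending one path by at most three steps in the piece, and then along this edge, changes the parity. So the first colour has all lengths in $\mathcal I$, a contradiction.

By Menger's Theorem there is therefore a partition $V=\{v\}\cup W_1\cup W_2$ in which all edges between $W_1$ and $W_2$ have the second colour, with $U_1\cup U_3\subseteq W_1\cup\{v\}$ and $U_2\cup U_4\subseteq W_2\cup\{v\}$. Each vertex of $W_1$ has at least $\frac19n$ neighbours in $U_2$ or in $U_4$, and similarly for $W_2$. So we can enlarge the sets $U_j\setminus\{v\}$ to sets $U_j'$ that partition $W_1=U_1'\cup U_3'$ and $W_2=U_2'\cup U_4'$, in such a way that each vertex of $U_1',U_2',U_3',U_4'$ has at least $\frac19n$ neighbours in $U_2,U_1,U_4,U_3$, respectively. A path that ends in $U_1'\cup U_2'$ or $U_3'\cup U_4'$ can then be continued by one edge into the corresponding piece of the second colour.

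Call an edge between $U_j'$ and $U_{5-j}'$ a \emph{cross edge}. There are three disjoint cross edges. Otherwise, by K\H onig's Theorem, two vertices meet all cross edges. After deleting them, each $U_j'$ consists of non-neighbours of a vertex of $U_{5-j}'$. This gives $n\leq4(m-1)+3$, which is false.

By $(\dagger)$, two of the cross edges give cycles of the second colour of all even lengths in $\mathcal I$. So the second colour is red and $a$ is odd. By \eqref{Eqn: full}, $R$ is not bipartite. Hence there is a red path $E$ that is either an edge inside some $W_i$, or a path of length two from $W_1$ through $v$ to $W_2$. Every cycle made of $E$ and edges between $W_1$ and $W_2$ is odd.

Let $z$ and $z'$ be the ends of $E$. One of the three cross edges, $e$ say, misses them both. If exactly one of $z,z'$ lies in $U_1'\cup U_2'$, apply $(\dagger)$ to $E$ and $e$. Otherwise we may assume that both do. Another of the three cross edges, $f$ say, misses $z'$. If $z\notin f$, join $f$ to $z$ by a path of bounded length through the piece $R[U_1,U_2]$, avoiding $z'$ and $e$. We obtain a path from $U_3'\cup U_4'$ to $z'$ that contains $E$ and avoids $e$, and we apply $(\dagger)$ to this path and $e$. In both cases $R$ has all odd lengths in $\mathcal I$. In particular it contains $C_a$, a contradiction.
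\end{proof}

\section{Conclusion}
\label{Sec: conclusion}
Theorem \ref{Thm: main} leaves Conjecture \ref{Conj: LNS} open only for $n<1000$. We have not optimised this constant. However, our argument pays for the switch and the first route out of the surplus $\frac18n$ in \eqref{Eqn: three}, so the smallest orders seem to need a different idea.

\begin{prob}
Does Theorem \ref{Thm: main} hold for every $n$?
\end{prob}

Theorem \ref{Thm: pairs} excludes triangles. The pair $(3,3)$ must be excluded: a blow-up of the colouring of $K_5$ by two $5$-cycles has minimum degree $\frac45n$ and no monochromatic triangle. We know of no similar obstacle when only one of the cycles is a triangle.

\begin{prob}
Does Theorem \ref{Thm: pairs} remain true when $a\geq4$ and $b=3$? Can it be proved with a moderate value of $n_0$?
\end{prob}

\begin{thebibliography}{99}
\bibitem{BKLL} J. Balogh, A. Kostochka, M. Lavrov and X. Liu, Monochromatic paths and cycles in $2$-edge-coloured graphs with large minimum degree, \emph{Combin. Probab. Comput.} 31 (2022), 109--122.
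\bibitem{BLSSW} F. S. Benevides, T. \L uczak, A. Scott, J. Skokan and M. White, Monochromatic cycles in $2$-coloured graphs, \emph{Combin. Probab. Comput.} 21 (2012), 57--87.
\bibitem{Be} C. Berge, Sur le couplage maximum d'un graphe, \emph{C. R. Acad. Sci. Paris} 247 (1958), 258--259.
\bibitem{BFG} S. Brandt, R. Faudree and W. Goddard, Weakly pancyclic graphs, \emph{J. Graph Theory} 27 (1998), 141--176.
\bibitem{BLLTV} H. Broersma, H. Li, J. Li, F. Tian and H. J. Veldman, Cycles through subsets with large degree sums, \emph{Discrete Math.} 171 (1997), 43--54.
\bibitem{Ch} V. Chv\'atal, On Hamilton's ideals, \emph{J. Combin. Theory Ser. B} 12 (1972), 163--168.
\bibitem{DMS} N. Dragani\'c, D. Munh\'a Correia and B. Sudakov, A generalization of Bondy's pancyclicity theorem, \emph{Combin. Probab. Comput.} 33 (2024).
\bibitem{DFLY} H. Du, R. J. Faudree, J. Lehel and K. Yoshimoto, A panconnectivity theorem for bipartite graphs, \emph{Discrete Math.} 341 (2018), 151--154.
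\bibitem{EG} P. Erd\H os and T. Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.
\bibitem{FS} R. J. Faudree and R. H. Schelp, All Ramsey numbers for cycles in graphs, \emph{Discrete Math.} 8 (1974), 313--329.
\bibitem{GS} A. Gy\'arf\'as and G. N. S\'ark\"ozy, Star versus two stripes Ramsey numbers and a conjecture of Schelp, \emph{Combin. Probab. Comput.} 21 (2012), 179--186.
\bibitem{Ja} B. Jackson, Cycles in bipartite graphs, \emph{J. Combin. Theory Ser. B} 30 (1981), 332--342.
\bibitem{KS} J. Koml\'os and M. Simonovits, Szemer\'edi's Regularity Lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H os is Eighty}, Vol. 2, Bolyai Society, 1996, 295--352.
\bibitem{LNS} H. Li, V. Nikiforov and R. H. Schelp, A new class of Ramsey--Tur\'an problems, \emph{Discrete Math.} 310 (2010), 3579--3583.
\bibitem{Lu} T. \L uczak, $R(C_n,C_n,C_n)\leq(4+o(1))n$, \emph{J. Combin. Theory Ser. B} 75 (1999), 174--187.
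\bibitem{NZ} B. Ning and M. Zhai, Nikiforov's spectral consecutive cycle problem and the connected-matching method, arXiv:2607.24361.
\bibitem{Ro} V. Rosta, On a Ramsey-type problem of J. A. Bondy and P. Erd\H os I, II, \emph{J. Combin. Theory Ser. B} 15 (1973), 94--120.
\bibitem{SH} E. F. Schmeichel and S. L. Hakimi, Pancyclic graphs and a conjecture of Bondy and Chv\'atal, \emph{J. Combin. Theory Ser. B} 17 (1974), 22--34.
\bibitem{SW} A. Scott and M. White, Monochromatic cycles and the monochromatic circumference in $2$-coloured graphs, arXiv:1107.5177.
\bibitem{ZP} Y. Zhang and Y. Peng, Monochromatic cycles in $2$-edge-colored bipartite graphs with large minimum degree, arXiv:2304.08003.
\end{thebibliography}
\end{document}
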